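\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}

\title[Polydisk staircases by counting half-integer points]{The staircases for ellipsoid embeddings into polydisks, by counting half-integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C_\beta$ be the capacity function for symplectic embeddings of four-dimensional ellipsoids into dilates of the polydisk $P(1,\beta)$. Usher computed $C_\beta$ on $[1,3+2\sqrt2]$ for every $\beta$, and proved that $C_\beta$ has an infinite staircase when $\beta$ belongs to a two-parameter family $L_{n,k}$. We give short proofs of both theorems. They follow from one formula for $C_\beta$ between two orthogonal obstructions, which we obtain from the ECH capacity criterion by counting half-integer points in two triangles. No Cremona moves or almost toric fibrations are used. The argument also gives the description of the entire staircase for $L_{n,k}$ that Usher conjectured.
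\end{abstract}

\maketitle

\section{Introduction}

Since the work of McDuff and Schlenk \cite{MS} on embeddings of ellipsoids into a ball, infinite staircases have been found in a number of four-dimensional symplectic embedding problems. This paper concerns the one in which the domain and the target are
\begin{align*}
E(u,v)&=\left\{(z_1,z_2)\in\C^2\,\middle|\,\pi|z_1|^2/u+\pi|z_2|^2/v\leq 1\right\},\\
P(u,v)&=\left\{(z_1,z_2)\in\C^2\,\middle|\,\pi|z_1|^2\leq u,\ \pi|z_2|^2\leq v\right\}.
\end{align*}
For $\alpha,\beta\geq1$ put
\[ C_\beta(\alpha)=\inf\{\lambda\mid E(1,\alpha)\mbox{ embeds symplectically into }P(\lambda,\lambda\beta)\}.\]

Frenkel and M\"uller \cite{FM} found an infinite staircase in $C_1$, while by \cite{CFS} there is none for integers $\beta\geq2$. Usher \cite{U} then proved two theorems about general $\beta$. The first says that the Frenkel--M\"uller obstructions always determine $C_\beta$ on $[1,3+2\sqrt2]$. The second exhibits infinitely many irrational $\beta$ with infinite staircases. In \cite{U} the two have separate proofs, each built on long sequences of Cremona moves. Here we deduce both from a single lattice point count, Proposition \ref{count}.

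\subsection{Background and notation}\label{init}

Comparing volumes gives $C_\beta(\alpha)\geq\sqrt{\alpha/(2\beta)}$. For $t\geq1$ the inclusions $E(1,\alpha)\subset E(1,t\alpha)\subset E(t,t\alpha)$ give $C_\beta(\alpha)\leq C_\beta(t\alpha)\leq tC_\beta(\alpha)$, so $C_\beta$ is continuous. The only other symplectic fact that we use is the following general criterion. We write $\N=\{0,1,2,\ldots\}$.

\begin{theorem}[{\cite[Corollary 1.5]{FM}; see also \cite{H1,H2,CG}}]\label{ech}
For $j\in\N$ let $c_j(E(u,v))$ be the $(j+1)$st smallest of the numbers $ux+vy$ with $(x,y)\in\N^2$, counted with repetitions, and let
\[ c_j(P(u',v'))=\min\{u'm+v'n\mid m,n\in\N,\ (m+1)(n+1)\geq j+1\}.\]
The interior of $E(u,v)$ embeds symplectically into $P(u',v')$ if and only if $c_j(E(u,v))\leq c_j(P(u',v'))$ for all $j$.
\end{theorem}

Replacing an ellipsoid by its interior does not affect the infimum defining $C_\beta$. Hence $\lambda\geq C_\beta(\alpha)$ if and only if
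\begin{equation}\label{crit}
\#\{(x,y)\in\N^2\mid \alpha x+y\leq\lambda(m+\beta n)\}\geq(m+1)(n+1)\quad\mbox{for all }m,n\in\N.
\end{equation}

Obstructions will be indexed by elements of the lattice
\[\mathcal{L}=\{(a,b;p,q)\in\Z^4\mid p+q=2(a+b)\}.\]
For $A=(a,b;p,q)$ and $A'=(a',b';p',q')$ we set
\[ \ep(A)=a-b,\qquad \chi(A,A')=pq'-ab'-a'b.\]
The form $\chi$ is bilinear but not symmetric:
\begin{equation}\label{skew}
\chi(A,A')-\chi(A',A)=pq'-p'q.
\end{equation}

\begin{dfn}
An element $A=(a,b;p,q)$ of $\mathcal L$ is a \textbf{quasi-perfect class} if $p\geq q\geq1$, $\gcd(p,q)=1$, and $\chi(A,A)=1$, \emph{i.e.} $pq=2ab+1$. Its \textbf{center} is $p/q$, and its \textbf{obstruction} is
\[\Gamma_{\alpha,\beta}(A)=\frac{\min\{q\alpha,p\}}{a+\beta b}.\]
\end{dfn}

These conditions force $p,q$ to be odd and $a,b$ to be nonnegative. In \cite{U} the class is written $(a,b;\mathcal W(p,q))$ and lives in the cohomology of a blowup of $S^2\times S^2$. For us it is just a quadruple of integers.

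\subsection{The Frenkel--M\"uller obstructions}

Let $P_j$ and $H_j$ be the solutions of $y_{j+1}=2y_j+y_{j-1}$ with $P_0=0$ and $P_1=H_0=H_1=1$. In particular $P_{-1}=1$ and $H_{-1}=-1$. For $k\geq0$ the Frenkel--M\"uller classes are
\begin{align*}
FM_{2k-1}&=\left(\tfrac{H_{2k}+1}{2},\tfrac{H_{2k}-1}{2};P_{2k+1},P_{2k-1}\right),\\
FM_{2k}&=\left(P_{2k+1},P_{2k+1};H_{2k+2},H_{2k}\right).
\end{align*}

\begin{theorem}[{\cite[Theorem 1.6]{U}}]\label{fmthm}
If $\beta\geq1$ and $1\leq\alpha\leq3+2\sqrt2$, then
\begin{equation}\label{fmeq}
C_\beta(\alpha)=\sup_{j\geq-1}\Gamma_{\alpha,\beta}(FM_j).
\end{equation}
\end{theorem}

\subsection{The infinite staircases}

Following \cite{U}, $C_\beta$ \textbf{has an infinite staircase with accumulation point} $S$ if, for each neighborhood $U$ of $S$, infinitely many different affine functions agree with $C_\beta$ on nonempty open subsets of $U$. Given integers $n\geq2$ and $k\geq0$, write $\nu=\sqrt{n^2-1}$ and
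\begin{align*}
L_{n,k}&=\frac{H_{2k}(\nu+1)+2nP_{2k}+(\nu-1)}{H_{2k}(\nu+1)+2nP_{2k}-(\nu-1)},\\
S_{n,k}&=\frac{(\nu+1)P_{2k+1}+nH_{2k+1}}{(\nu+1)P_{2k-1}+nH_{2k-1}}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.9]{U}}]\label{stairthm}
For all $n\geq2$ and $k\geq0$, the function $C_{L_{n,k}}$ has an infinite staircase with accumulation point $S_{n,k}$.
\end{theorem}

Our proof computes $C_{L_{n,k}}$ on the whole interval occupied by the staircase (Corollary \ref{fill}). The resulting formula is \cite[Conjecture 4.23]{U}. An approach to that conjecture is indicated in \cite{F}; we do not know of an earlier proof.

\subsection{Orthogonal pairs}

Both theorems will be obtained by covering an interval of values of $\alpha$ with intervals of the following kind.

\begin{dfn}
Two quasi-perfect classes form an \textbf{orthogonal pair} $(A,B)$ if
\[\chi(A,B)=0,\qquad \chi(B,A)>0,\qquad \gcd(\ep(A),\ep(B))=1.\]
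\end{dfn}

Given the first condition, (\ref{skew}) shows that the second says that $A$ has the smaller center.

\begin{theorem}\label{pair}
Let $A=(a,b;p,q)$ and $B=(c,d;s,r)$ form an orthogonal pair, and let $\beta\geq1$ satisfy $(a-\beta b)(c-\beta d)\leq0$. Then
\[ C_\beta(\alpha)=\max\{\Gamma_{\alpha,\beta}(A),\Gamma_{\alpha,\beta}(B)\}=\max\left\{\frac{p}{a+\beta b},\frac{r\alpha}{c+\beta d}\right\}\quad\mbox{for }\frac pq\leq\alpha\leq\frac sr.\]
\end{theorem}

The hypotheses are purely numerical. In particular we never need to show that a class is represented by an exceptional sphere.

The closest earlier work falls into two groups. Cristofaro-Gardiner and Kleinman \cite{CGK} reproved the staircases of \cite{MS} and \cite{FM} by lattice point counting, evaluating the Ehrhart functions of rational triangles with Fourier--Dedekind sums. Their general strategy is ours as well. The second group constructs embeddings by mutating almost toric base diagrams. This began with \cite{CV,CGHMP}, and was developed for quadrilateral diagrams by Magill \cite{M1,M2} and, for one irrational polydisk, by Farley et al.\ \cite{F}. The quadrilateral $OXVY$ of Section \ref{pairsect} is modeled on those diagrams. In that approach a diagram is reached from a rectangle by a sequence of mutations, and at each stage one must determine which edge a nodal ray hits. We instead write down the last quadrilateral and count its points directly. The count needs neither a sequence of mutations nor convexity.

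The use of integral shears to compare lattice point counts of rational polygons is known from the study of quasi-period collapse \cite{HM,KW}. The classes that we use, and the Brahmagupta move, come from \cite{FM,CFS,U}. Our manipulations with $\chi$ are the familiar mutations of exceptional pairs \cite{GR}, and they parallel the recursions of \cite{MM,MMW}. The contribution of this paper is the direct proof of Theorem \ref{pair} and the reduction of both theorems to it.

\subsection{Organization of the paper}

Section \ref{toolsect} proves Theorem \ref{pair} and records the properties of the Brahmagupta move. Sections \ref{fmsect} and \ref{stairsect} deduce Theorems \ref{fmthm} and \ref{stairthm} respectively, and can be read in either order.

\section{Tools}\label{toolsect}

\subsection{The lower bound}

The following is \cite[Proposition 1.5]{U}, with the standard lattice point proof (compare \cite{MS,CGK}).

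\begin{lemma}\label{lower}
If $A=(a,b;p,q)$ is quasi-perfect, then $C_\beta(\alpha)\geq\Gamma_{\alpha,\beta}(A)$ for all $\alpha,\beta\geq1$.
\end{lemma}

\begin{proof}
Let $\lambda<\Gamma_{\alpha,\beta}(A)$ and take $(m,n)=(a,b)$ in (\ref{crit}). Each point counted there has $x/q+y/p<1$, so it lies strictly below a diagonal of the rectangle $[0,q]\times[0,p]$. That diagonal contains two lattice points, so by central symmetry the count is at most
\[\tfrac12\big((p+1)(q+1)-2\big)=ab+a+b<(a+1)(b+1).\]
Thus (\ref{crit}) fails.
\end{proof}

\subsection{Half-integer points in triangles}

Let $O=(0,0)$ and $\Lambda=\Z^2+(\frac12,\frac12)$. The \textbf{weight} of a polygon with no vertex in $\Lambda$ is the number of points of $\Lambda$ in its interior plus half the number on its boundary. For $Q,R,T\in\R^2\setminus\Lambda$ define
\[\delta(Q,R,T)=\pm\big(\mbox{weight of }QRT-\mbox{area of }QRT\big),\]
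where the sign is the orientation of the triangle. For collinear points let $\delta(Q,R,T)=0$. Then $\delta$ is alternating, and it is invariant under affine maps of determinant $1$ that preserve $\Lambda$. We abbreviate $\delta(O,Q,R)$ to $\delta(Q,R)$.

\begin{lemma}\label{pick}
\begin{itemize}
\item[(i)] $\delta(Q,R,T)=\delta(Q,R)+\delta(R,T)+\delta(T,Q)$. In particular, if $Q,R,T$ are collinear then $\delta(Q,T)=\delta(Q,R)+\delta(R,T)$.
\item[(ii)] If $Q,R\in\Z^2$ then $\delta(Q,R)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Away from finitely many lines, the signed indicator function of $QRT$ is the sum of those of $OQR$, $ORT$ and $OTQ$. Integrating gives the identity in (i) for signed areas. Averaging the values at $z+w$ and $z-w$, for a small generic vector $w$, and summing over $z\in\Lambda$ gives it for signed weights.

For (ii) we may assume that $Q,R$ are linearly independent. The map $z\mapsto Q+R-z$ preserves $\Lambda$, so the parallelogram spanned by $Q$ and $R$ has twice the weight of $OQR$. Its opposite sides differ by integer translations. Its weight is therefore the number of points of $\Lambda$ modulo $\Z Q+\Z R$, and this is its area.
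\end{proof}

The next lemma says that $\delta$ does not see a corner that can be straightened by a shear preserving $\Z^2$ and $\Lambda$. The corners in question are those that carry nodal rays in almost toric diagrams.

\begin{lemma}\label{corner}
Let $f,g$ be affine functions on $\R^2$ that vanish at a point $V\notin\Lambda$. Suppose that $\rho\in\Z^2$ has odd entries, that the line $V+\R\rho$ meets $\Z^2$, and that for some $e\neq0$
\[\nabla f\cdot\rho=\nabla g\cdot\rho=e,\qquad\det(\nabla f,\nabla g)=\pm e^2.\]
Then $\delta(Q,V)=\delta(Q',V)$ for all $Q,Q'\in\Z^2$ with $f(Q)=g(Q')=0$.
\end{lemma}

\begin{proof}
Choose $R\in\Z^2$ on the line $V+\R\rho$ and let $\ell(z)=\det(\rho,z-R)$. Since the entries of $\rho$ are odd, $\ell$ takes integer values on both $\Z^2$ and $\Lambda$. The function $f-g$ vanishes on the line $\ell=0$, so $f-g=\kappa\ell$ for a constant $\kappa$. Now $\det(\nabla f,\nabla g)=\kappa\det(\nabla\ell,\nabla g)=-\kappa e$, so $\kappa/e=\pm1$. Hence the shear
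\[\tau(z)=z+(\kappa/e)\,\ell(z)\rho\]
preserves $\Z^2$ and $\Lambda$. It fixes $R$ and $V$, and $g\circ\tau=f$.

It follows that $\delta(R,Q,V)=\delta(R,\tau Q,V)$, which by Lemma \ref{pick} reads $\delta(Q,V)=\delta(\tau Q,V)$. Finally, $\tau Q$ and $Q'$ are lattice points on the line $g=0$ through $V$, so $\delta(\tau Q,V)=\delta(Q',V)$ by Lemma \ref{pick} again.
\end{proof}

\subsection{The count for an orthogonal pair}\label{pairsect}

In this subsection $A=(a,b;p,q)$ and $B=(c,d;s,r)$ form an orthogonal pair. Thus
\begin{equation}\label{rels}
\begin{gathered}
p+q=2(a+b),\qquad pq=2ab+1,\\
r+s=2(c+d),\qquad rs=2cd+1,\qquad pr=ad+bc.
\end{gathered}
\end{equation}
Since $s>r\geq1$ we have $cd>0$. Put $\Delta=ad-bc$. It has the parity of $pr$, so it is odd and in particular nonzero. Also $\Delta^2=p^2r^2-4abcd$.

\begin{prop}\label{count}
For any $m,n\in\N$, at least $(m+1)(n+1)$ points $(x,y)\in\N^2$ satisfy both of the inequalities
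\begin{equation}\label{two}
p^2x+2ab\,y\leq p(an+bm),\qquad 2cd\,x+r^2y\leq r(cn+dm).
\end{equation}
\end{prop}

\begin{proof}
Let $M=m+1$, $N=n+1$, and
\[ f(x,y)=p(aN+bM)-p^2x-2ab\,y,\qquad g(x,y)=r(cN+dM)-2cd\,x-r^2y.\]
By (\ref{rels}),
\[ f(x+\tfrac12,y+\tfrac12)=p(an+bm)-p^2x-2ab\,y+\tfrac12,\]
and similarly for $g$. So the lines $f=0$ and $g=0$ miss $\Lambda$, as do the axes. Our task is to find $MN$ points of $\Lambda$ at which $x,y,f,g$ are all positive.

\emph{Step 1: two triangles.} Using $pr=ad+bc$, one finds that the four lines meet in the following points:
\begin{align*}
X&=\left(\tfrac{aN+bM}{p},0\right)&&(y=f=0),\\
Y&=\left(0,\tfrac{cN+dM}{r}\right)&&(x=g=0),\\
Z&=\left(\tfrac{r(cN+dM)}{2cd},0\right)=X+\left(\tfrac{\Delta(dM-cN)}{2cdp},0\right)&&(y=g=0),\\
V&=\left(\tfrac{r(aN-bM)}{\Delta},\tfrac{p(dM-cN)}{\Delta}\right)&&(f=g=0).
\end{align*}
The signed areas of the triangles $OZY$ and $XZV$ are therefore
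\[\frac{(dM+cN)^2}{4cd}\qquad\mbox{and}\qquad\frac{(dM-cN)^2}{4cd}.\]
Both are nonnegative, and their difference is $MN$.

The triangle $OZY$ is the set where $x,y,g\geq0$. The function $p^2g-2cd\,f+\Delta^2y$ is constant. So if $g,-f,y$ are all positive at some point, then they are positive multiples of the barycentric coordinates of $XZV$, and the point lies in that triangle. Hence $x,y,f,g$ are positive at each point of $\Lambda$ that lies in $OZY$ but not in $XZV$. Neither triangle has a point of $\Lambda$ on its boundary, so the number of such points is at least
\[ MN+\delta(O,Z,Y)-\delta(X,Z,V).\]
We will show that the last two terms cancel.

\emph{Step 2: reduction to three corners.} By (\ref{rels}) we have $\gcd(p^2,2ab)=\gcd(r^2,2cd)=1$, so there are $Q,Q'\in\Z^2$ with $f(Q)=g(Q')=0$. Since $\delta(X,Z)=0$ and $Z,V,Y$ are collinear, Lemma \ref{pick}(i) gives
\begin{align*}
\delta(O,Z,Y)-\delta(X,Z,V)&=\delta(X,V)+\delta(V,Y)\\
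&=-\delta(Q,X)+\big(\delta(Q,V)-\delta(Q',V)\big)+\delta(Q',Y).
\end{align*}
Each of the three terms on the last line will vanish by Lemma \ref{corner}.

\emph{Step 3: the corners $X$ and $Y$.} At $X$ apply the lemma to the functions $f$ and $y$, with $\rho=(-q,p)$ and $e=p$. Indeed $\nabla f\cdot\rho=p(pq-2ab)=p$ and $\det(\nabla f,\nabla y)=-p^2$. The line $X+\R\rho$ has equation $px+qy=aN+bM$, and it meets $\Z^2$ because $\gcd(p,q)=1$. So $\delta(Q,X)=\delta(O,X)=0$. In the same way, the functions $g$ and $x$ with $\rho=(r,-s)$ and $e=r$ give $\delta(Q',Y)=0$.

\emph{Step 4: the corner $V$.} Take $\rho=(-\eta,\xi)$, where $\xi$ and $\eta$ are the odd integers
\[\xi=\Delta+2(c-d)p,\qquad\eta=2(a-b)r-\Delta.\]
Substituting from (\ref{rels}), we get
\begin{align*}
p\eta-q\xi&=2(a-b)(ad+bc)-2(a+b)\Delta-2(c-d)(2ab+1)=2(d-c),\\
s\eta-r\xi&=2(a-b)(2cd+1)-2(c+d)\Delta-2(c-d)(ad+bc)=2(a-b).
\end{align*}
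As $\gcd(a-b,c-d)=1$, it follows that $\gcd(\xi,\eta)=1$. It also follows that
\begin{align*}
\nabla f\cdot\rho&=p^2\eta-2ab\,\xi=p(p\eta-q\xi)+\xi=\Delta,\\
\nabla g\cdot\rho&=2cd\,\eta-r^2\xi=r(s\eta-r\xi)-\eta=\Delta,
\end{align*}
while $\det(\nabla f,\nabla g)=p^2r^2-4abcd=\Delta^2$. On the line $V+\R\rho$ the function $\xi x+\eta y$ takes the constant value
\[\frac{ra\xi-pc\eta}{\Delta}N+\frac{pd\eta-rb\xi}{\Delta}M=(ra+pc-2pr)N+(2pr-pd-rb)M.\]
This is an integer, so the line meets $\Z^2$. Lemma \ref{corner} with $e=\Delta$ gives $\delta(Q,V)=\delta(Q',V)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
The numbers $\mu=(\beta d-c)/\Delta$ and $\mu'=(a-\beta b)/\Delta$ satisfy
\[\mu b+\mu'd=1,\qquad\mu a+\mu'c=\beta.\]
By hypothesis $\mu\mu'\geq0$, so the first equation shows that $\mu,\mu'\geq0$. Multiply the inequalities (\ref{two}) by $\mu/p$ and $\mu'/r$ respectively and add them. Since $pr=ad+bc$, the result is
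\[\frac{c+\beta d}{r}\,x+\frac{a+\beta b}{p}\,y\leq m+\beta n.\]
For $\lambda=\max\{p/(a+\beta b),\,r\alpha/(c+\beta d)\}$ this implies $\alpha x+y\leq\lambda(m+\beta n)$. Thus (\ref{crit}) holds by Proposition \ref{count}, and $C_\beta(\alpha)\leq\lambda$. When $p/q\leq\alpha\leq s/r$ the two terms in the maximum are $\Gamma_{\alpha,\beta}(A)$ and $\Gamma_{\alpha,\beta}(B)$, and Lemma \ref{lower} gives the opposite inequality.
\end{proof}

To check the hypothesis on $\beta$ we will use the linear function
\[\psi(A)=\ep(A)-\theta(a+b)=\frac{2(a-\beta b)}{\beta+1},\qquad\mbox{where }\theta=\frac{\beta-1}{\beta+1}\in[0,1).\]
In these terms the hypothesis reads $\psi(A)\psi(B)\leq0$.

\subsection{The Brahmagupta move}

For $A=(a,b;p,q)\in\mathcal L$ let
\[A^{(1)}=\left(a+\tfrac{3p-q}{2},\,b+\tfrac{3p-q}{2};\,6p-q,\,p\right).\]
We write $A^{(k)}$ for the $k$th iterate of this linear map of $\mathcal L$, which is the move of \cite[Definition 2.10]{U}. It preserves $\ep$, $\gcd(p,q)$, and the condition $p\geq q\geq1$. It also preserves $\chi$, because
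\begin{equation}\label{chiform}
8\chi(A,A')=4\ep(A)\ep(A')+4(pq'-p'q)-(pp'-3pq'-3p'q+qq')
\end{equation}
and $(p,q)\mapsto(6p-q,p)$ has determinant $1$ and preserves $p^2-6pq+q^2$. So the move takes orthogonal pairs to orthogonal pairs.

If $w=(p+q)/2$ and $h=(p-q)/2$, then the entries of $A^{(k)}$ satisfy
\begin{equation}\label{pell}
\begin{gathered}
a^{(k)}+b^{(k)}=H_{2k}w+2P_{2k}h,\\
p^{(k)}=P_{2k+1}w+H_{2k+1}h,\qquad q^{(k)}=P_{2k-1}w+H_{2k-1}h.
\end{gathered}
\end{equation}
Indeed these equations hold for $k=0,1$, and both sides of each obey $y_{k+1}=6y_k-y_{k-1}$. By linearity they hold on $\mathcal L\otimes\R$ too.

All of our classes will be built from the quasi-perfect classes
\[F=(1,0;1,1),\qquad D_m=(m,1;2m+1,1)\quad(m\geq0),\]
for which
\begin{equation}\label{seeds}
\chi(F,D_m)=0,\qquad\chi(D_m,F)=2m,\qquad\chi(D_m,D_{m'})=m-m'+1.
\end{equation}
Since $\ep(F)=1$ and $\ep(D_m)=m-1$, we conclude that
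\begin{equation}\label{seedpairs}
(F^{(k)},D_m^{(k)})\mbox{ and }(D_m^{(k)},D_{m+1}^{(k)})\mbox{ are orthogonal pairs for }m\geq1,\ k\geq0.
\end{equation}

\section{Proof of Theorem \ref{fmthm}}\label{fmsect}

By Lemma \ref{lower}, equation (\ref{fmeq}) holds at $\alpha$ as soon as $C_\beta(\alpha)$ equals one of the $\Gamma_{\alpha,\beta}(FM_j)$. Formula (\ref{pell}) and the identities $P_{j+1}=P_j+H_j$, $H_{j+1}=2P_j+H_j$ give $FM_{2k-1}=F^{(k)}$ and $FM_{2k}=D_1^{(k)}$. Since $F^{(1)}=D_2$, we also have $FM_{2k+1}=D_2^{(k)}$. Moreover
\[\psi(FM_{2k-1})=1-\theta H_{2k},\qquad\psi(FM_{2k})\leq0.\]

Let $z_j$ be the center of $FM_j$. By (\ref{seedpairs}) each $(FM_j,FM_{j+1})$ is an orthogonal pair, so the $z_j$ increase. As $z_{-1}=1$ and $z_{j+2}=6-1/z_j$, their limit is $3+2\sqrt2$.

Whenever $\theta H_{2k+2}\leq1$, Theorem \ref{pair} applies to both $(FM_{2k-1},FM_{2k})$ and $(FM_{2k},FM_{2k+1})$, and so (\ref{fmeq}) holds on $[z_{2k-1},z_{2k+1}]$. For $\beta=1$ this covers $[1,3+2\sqrt2)$. The endpoint follows because $C_1$ is continuous and the right side of (\ref{fmeq}) is nondecreasing.

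Now let $\beta>1$, and let $k\geq0$ be minimal with $\theta H_{2k+2}>1$. We already have (\ref{fmeq}) on $[1,z_{2k-1}]$, and
\[\psi(FM_{2k-1})\geq0>\psi(FM_{2k+1}).\]
So Theorem \ref{pair}, applied to the orthogonal pair $(FM_{2k-1},FM_{2k+1})$, extends (\ref{fmeq}) up to $z_{2k+1}$.

For the remaining interval let $G=D_3^{(k)}=(c,d;s,r)$. One of the two classes $FM_{2k\pm1}$, call it $A$, has $\psi(A)\psi(G)\leq0$. In either case $(A,G)$ is an orthogonal pair by (\ref{seedpairs}). Hence
\begin{equation}\label{last}
C_\beta(\alpha)=\max\left\{\Gamma_{\alpha,\beta}(A),\frac{r\alpha}{c+\beta d}\right\}\quad\mbox{for }z_{2k+1}\leq\alpha\leq s/r.
\end{equation}
Put $t=2cd/r^2=(rs-1)/r^2$, so that $1\leq t<s/r$. Since $\ep(G)=2$, (\ref{chiform}) gives $s^2-6rs+r^2=8$. Also $s/r\leq7$, because $D_3$ has center $7$ and the move sends a center $z$ to $6-1/z$. Therefore
\[r^4(t^2-6t+1)=14r^2-2rs+1>0,\]
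and so $t>3+2\sqrt2$. For $\alpha\leq3+2\sqrt2$ we now have
\[\frac{r\alpha}{c+\beta d}\leq\frac{r\alpha}{2\sqrt{\beta cd}}=\frac{\alpha}{\sqrt{2\beta t}}<\sqrt{\frac{\alpha}{2\beta}}\leq C_\beta(\alpha).\]
Thus (\ref{last}) gives $C_\beta(\alpha)=\Gamma_{\alpha,\beta}(A)$ on $[z_{2k+1},3+2\sqrt2]$, and Theorem \ref{fmthm} is proved.\qed

\section{The staircases for $L_{n,k}$}\label{stairsect}

\subsection{The classes $A_i$ and $\hat A_i$}

Fix $n\geq2$ and $k\geq0$. Let $\omega=n+\nu$, so that $\omega+\omega^{-1}=2n$. Define $A_i=(a_i,b_i;p_i,q_i)$ by
\[A_0=F^{(k)},\qquad A_1=D_n^{(k)},\qquad A_{i+1}+A_{i-1}=2nA_i,\]
and put
\[B=D_{n+1}^{(k)},\qquad\ep_i=\ep(A_i),\qquad\hat A_i=(\hat a_i,\hat b_i;\hat p_i,\hat q_i)=2\ep_iA_{i+1}-B.\]
We have $\ep_{-1}=n+1$, $\ep_0=1$ and $\ep_1=n-1$. The recurrence then shows that $\ep_i\equiv\pm1\pmod n$, that consecutive $\ep_i$ are coprime, and that $\ep_i$ is nondecreasing for $i\geq0$. Also $\ep_{i+1}-\omega\ep_i=\omega^{-i}(\ep_1-\omega\ep_0)<0$. Hence
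\begin{equation}\label{epbound}
1\leq\ep_i\leq\omega^i\qquad(i\geq0).
\end{equation}

\begin{lemma}\label{chain}
For $i\geq0$, both $(A_i,\hat A_i)$ and $(\hat A_i,A_{i+1})$ are orthogonal pairs.
\end{lemma}

\begin{proof}
We claim that for $i\geq0$
\begin{equation}\label{rec}
\chi(A_i,A_i)=\chi(A_{i+1},A_{i+1})=1,\quad\chi(A_i,A_{i+1})=0,\quad\chi(A_{i+1},A_i)=2n.
\end{equation}
For $i=0$ this is (\ref{seeds}), and expanding $A_{i+2}=2nA_{i+1}-A_i$ gives the inductive step. Next,
\[\chi(A_i,B)=0,\qquad\chi(B,A_i)=2\ep_{i-1},\]
since these hold for $i=0,1$ by (\ref{seeds}) and both sides obey the recurrence. Together with $\chi(B,B)=1$, bilinearity now gives
\begin{gather*}
\chi(\hat A_i,\hat A_i)=1,\qquad\chi(A_i,\hat A_i)=\chi(\hat A_i,A_{i+1})=0,\\
\chi(\hat A_i,A_i)=2\ep_{i+1},\qquad\chi(A_{i+1},\hat A_i)=2\ep_i.
\end{gather*}

It remains to check positivity and coprimality. The last two entries of $D_n-F$ are $(2n,0)$, and the Brahmagupta move preserves the condition $p\geq q\geq0$. So $p_1\geq p_0$ and $q_1\geq q_0$, and by the recurrence all $p_i,q_i$ are positive. By (\ref{skew}) and (\ref{rec}) the ratios $p_i/q_i$ increase, so $p_i\geq q_i$. Cramer's rule and (\ref{skew}) give
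\[n(\hat p_i,\hat q_i)=\ep_i(p_i,q_i)+\ep_{i+1}(p_{i+1},q_{i+1}),\]
so $\hat p_i\geq\hat q_i\geq1$ as well.

By (\ref{skew}), the odd number $\gcd(p_i,q_i)$ divides both $2n$ and $2\ep_{i-1}$, and the odd number $\gcd(\hat p_i,\hat q_i)$ divides both $2\ep_i$ and $2\ep_{i+1}$. So both are equal to $1$. Finally $\ep(\hat A_i)=2\ep_i\ep_{i+1}-n$ is coprime to $\ep_i$ and to $\ep_{i+1}$.
\end{proof}

\begin{lemma}\label{signs}
Let $\beta=L_{n,k}$. Then $\psi(A_i)>0>\psi(\hat A_i)$ for all $i\geq0$. Moreover $\beta$ is irrational, and $p_i/q_i\to S_{n,k}$.
\end{lemma}

\begin{proof}
Let $A_\pm=A_1-\omega^{\mp1}A_0$, so that
\[A_i=\frac{\omega^iA_+-\omega^{-i}A_-}{\omega-\omega^{-1}}.\]
The vector $A_+$ is obtained by $k$ Brahmagupta moves from $D_n-\omega^{-1}F$, which has $\ep=\nu-1$, $w=\nu+1$ and $h=n$. By (\ref{pell}), the entries $(a,b;p,q)$ of $A_+$ therefore satisfy $a/b=L_{n,k}$ and $p/q=S_{n,k}$. This gives the limit of $p_i/q_i$. It also shows that $\psi(A_+)=0$, and hence that
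\[\psi(A_i)=\omega^{-i}\psi(A_0).\]
Since $\theta=(\nu-1)/(H_{2k}(\nu+1)+2nP_{2k})$, the number $\psi(A_0)=1-\theta H_{2k}$ lies in $(0,1)$. So every $\psi(A_i)$ is positive. As $\psi(A_0)/\psi(A_1)=\omega$ is irrational, so is $\beta$.

Now $nB=(n+1)A_1-D_0^{(k)}$, where $\psi(D_0^{(k)})=-1-\theta H_{2k}<-1$. Also $0<\psi(A_1)<1/\omega<1/n$. Using (\ref{epbound}), we obtain
\[\psi(B)>\psi(A_1)+\tfrac1n>2\psi(A_1)\geq2\ep_i\omega^{-i}\psi(A_1)=2\ep_i\psi(A_{i+1}).\]
This says that $\psi(\hat A_i)<0$.
\end{proof}

\subsection{The shape of the staircase}

Let $\beta=L_{n,k}$. By Lemmas \ref{chain} and \ref{signs}, the centers
\[\frac{p_0}{q_0}<\frac{\hat p_0}{\hat q_0}<\frac{p_1}{q_1}<\frac{\hat p_1}{\hat q_1}<\cdots\]
converge to $S_{n,k}$, and Theorem \ref{pair} applies between any two consecutive ones. This gives
\begin{equation}\label{steps}
C_\beta(\alpha)=\begin{cases}
\max\left\{\dfrac{p_i}{a_i+\beta b_i},\dfrac{\hat q_i\alpha}{\hat a_i+\beta\hat b_i}\right\}&\mbox{on }I_i=\left[\dfrac{p_i}{q_i},\dfrac{\hat p_i}{\hat q_i}\right],\\[3ex]
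\max\left\{\dfrac{\hat p_i}{\hat a_i+\beta\hat b_i},\dfrac{q_{i+1}\alpha}{a_{i+1}+\beta b_{i+1}}\right\}&\mbox{on }J_i=\left[\dfrac{\hat p_i}{\hat q_i},\dfrac{p_{i+1}}{q_{i+1}}\right].
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{stairthm}]
Suppose that $S_{n,k}$ has a neighborhood $U$ such that only finitely many affine functions agree with $C_\beta$ on nonempty open subsets of $U$. Two distinct affine functions agree at no more than one point. So by (\ref{steps}), $C_\beta$ is given by a single affine function on some interval with right endpoint $S_{n,k}$. This function is either constant or a multiple of $\alpha$.

In the first case, (\ref{steps}) on the intervals $I_i$ shows that $(a_i+\beta b_i)/p_i$ is eventually independent of $i$. In the second case, (\ref{steps}) on the intervals $J_i$ shows the same for $(a_i+\beta b_i)/q_i$. Since $\beta$ is irrational and $p_i+q_i=2(a_i+b_i)$, either conclusion forces $A_i$ and $A_{i+1}$ to be proportional for large $i$. This is impossible, because their centers differ.
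\end{proof}

Combining (\ref{steps}) with Lemma \ref{lower}, and using continuity at the right endpoint, we also obtain:

\begin{cor}\label{fill}
For $p_0/q_0\leq\alpha\leq S_{n,k}$,
\[C_{L_{n,k}}(\alpha)=\sup_{i\geq0}\max\left\{\Gamma_{\alpha,L_{n,k}}(A_i),\Gamma_{\alpha,L_{n,k}}(\hat A_i)\right\}.\]
\end{cor}

\begin{remark}
The classes $A_i$ are by definition the $A_{i,n}^{(k)}$ of \cite{U}, and the $\hat A_i$ are the $\hat A_{i,n}^{(k)}$. It is enough to check the latter for $k=0$. In that case $\hat A_i$ and the recursively defined $\hat A_{i,n}$ of \cite{U} are both linear combinations of $\omega^{2i}$, $1$ and $\omega^{-2i}$. At $i=-1,0,1$ both take the values
\begin{gather*}
(n+1,-1;-1,2n+1),\qquad(n-1,1;2n-1,1),\\
(4n^3-4n^2-3n+1,\ 4n^2-4n-1;\ 8n^3-4n^2-8n-1,\ 4n^2-6n+1),
\end{gather*}
so they coincide. Corollary \ref{fill} is therefore \cite[Conjecture 4.23]{U}.
\end{remark}

\end{document}
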